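\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fermi-Dirac-Fokker-Planck Equation:\\ A Short Proof of Global Existence \& Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global existence theorem of Carrillo, Lauren\c{c}ot and Rosado for the
Fokker-Planck equation for fermions is given a short proof. In a supremum norm
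with a time-dependent Gaussian weight, the Duhamel map of the heat equation is a
contraction on a time interval that depends only on the dimension. Global
solutions are thus obtained without any moment of the initial condition, and
their weighted regularity follows afterwards from a linear inequality.
Convergence in $L^1$ to the Fermi-Dirac equilibrium is then deduced from the
Gaussian Poincar\'e inequality for all data of finite mass. The exponential rate
for data below an equilibrium is also recovered.
\end{abstract}

\section{Introduction}

Pauli's principle enters kinetic models through a factor $1-f$, which hinders
transitions to occupied states. For Fokker-Planck dynamics this leads
\cite{KQ} to
\begin{equation}\label{eq:fd}
\p_t f=\Delta f+\Div\big(vf(1-f)\big),\qquad v\in\R^N,\ t>0,
\end{equation}
with an initial condition $0\le f_0\le1$. The flux vanishes on the Fermi-Dirac
distributions
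$$
F^\beta(v):=\big(1+\beta\rme^{|v|^2/2}\big)^{-1},\qquad \beta>0 .
$$
These decrease pointwise from $1$ to $0$ as $\beta$ runs over $(0,\infty)$.
Exactly one of them, written $F_M$, has a given mass $M>0$, and
\begin{equation}\label{eq:ordered}
\|F_M-F_{M'}\|_1=|M-M'| .
\end{equation}
The physical entropy of the model is
$$
H(f):=\int_{\R^N}\Big(\frac{|v|^2}{2}f+\sigma(f)\Big)\rmd v,\qquad
\sigma(r):=r\log r+(1-r)\log(1-r).
$$

After the one-dimensional study \cite{CRS}, the theory of \eqref{eq:fd} was set
up by Carrillo, Lauren\c{c}ot and Rosado \cite{CLR}. Their main theorem
\cite[Theorem 2.11]{CLR} concerns data with a finite moment of order $mp$, where
$m\ge1$, $p>N$ and $p\ge2$. It provides a unique global solution, which stays in
$[0,1]$, conserves mass and satisfies weighted bounds together with its gradient.
They also proved that $f(t)\to F_M$ in $L^1$ when $p>2$
\cite[Theorem 3.3]{CLR}, with an exponential rate if $f_0$ lies below an
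equilibrium \cite[Theorem 3.5]{CLR}. Recently, Alonso and Lods \cite{AL} removed
this last restriction for $N=3$, taking Theorems 2.11 and 3.5 of \cite{CLR} as
their starting point. Toshpulatov \cite{T} extended the construction of
\cite{CLR} to a viscous approximation of the spatially inhomogeneous model, whose
long-time behaviour is studied in \cite{APT}.

The obstacle to existence is the unbounded factor $v$ in the nonlinear term. In
\cite{CLR,T} it is absorbed by the decay of $f$. One then needs a local fixed
point in an intersection of three spaces, gradient estimates in order to justify
the comparison principle, and moment bounds in order to continue the solution.
In this note the factor $v$ is absorbed by the time integral in Duhamel's
formula. With a weight $\rme^{at|v|^2}$ in the norm, what has to be estimated is
essentially
$$
\int_0^\infty \frac{|v|}{\sqrt\tau}\,\rme^{-a\tau|v|^2/2}\,\rmd\tau=\sqrt{2\pi/a},
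$$
which is independent of $v$ and small for large $a$. The fixed point problem
becomes globally Lipschitz in a single norm, so that no blow-up has to be
excluded. One linear inequality, valid without any regularity, then gives the
bounds $0\le f\le1$, uniqueness, comparison, $L^1$-contraction and the
propagation of moments.

The tools have a long history. Exponential weights in fixed point arguments go
back to Bielecki \cite{Bi}, and time-dependent Gaussian weights are customary for
linear parabolic equations with unbounded coefficients \cite{AB}. The $L^1$
inequality is of Kato-Kru\v{z}kov type \cite{Ka,Kr}. In the asymptotic part, the
passage from data below an equilibrium to general data by $L^1$-contraction is
the argument of \cite[Section 3]{AL}, with a simpler truncation; it is also
familiar for viscous shocks \cite{D}. The comparison of the Fermi-Dirac and
classical relative entropies is due to Borsoni \cite{Bo}.

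Section 2 proves the main theorem of \cite{CLR}, stated here as
Theorem~\ref{t:main}, from elementary properties of the heat kernel. Section 3
proves the convergence to equilibrium, with no moment assumption, and then the
exponential rate. It uses neither compactness nor the generalized logarithmic
Sobolev inequality on which \cite{CLR,AL} rely. The only results quoted are the
two classical Gaussian inequalities \eqref{eq:gauss}. We do not revisit the
complement on radial majorants in \cite[Section 3.3]{CLR}, or the exponential
rate for general data in \cite{AL}.

\section{Global Existence of Solutions}

We first prove the linear inequality, then construct the solution, and finally
estimate its gradient. A \emph{solution} on $[0,T]$ is a bounded function
$f\in\calC([0,T];L^1_{\rm loc}(\R^N))$ which satisfies \eqref{eq:fd} in the sense
of distributions. It is \emph{global} if this holds for every $T$. We write
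$$
\jb v:=(1+|v|^2)^{1/2},\qquad \|g\|_{L^q_k}:=\|\jb v^kg\|_q,\qquad
G_t(v):=(4\pi t)^{-N/2}\rme^{-|v|^2/4t}.
$$
We also fix cut-off functions $\zeta_n(v):=\zeta(|v|/n)$, where $\zeta$ is smooth
and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{A Linear Inequality}

\begin{lemma}[Weighted $L^1$ Bound]\label{l:kato}
Let $w\in\calC([0,T];L^1_{\rm loc}(\R^N))$ satisfy $|w|\le C\jb v$ and
$$
\p_tw=\Delta w+\Div R,\qquad |R|\le L|v||w|,
$$
in the sense of distributions. Then, for $k\ge0$ and $0\le t\le T$,
$$
\|w_+(t)\|_{L^1_k}\le \rme^{k(k+N+L)t}\,\|w_+(0)\|_{L^1_k}.
$$
\end{lemma}

\begin{proof}
Let $\eta(r):=\frac12\big(r+\sqrt{r^2+\delta^2}\big)$, so that $\eta''\ge0$ and
$r^2\eta''(r)\le\delta$. The space-time mollifications $w_n,R_n$ of $w,R$ satisfy
\begin{align*}
\p_t\eta(w_n)-\Delta\eta(w_n)-\Div\big(\eta'(w_n)R_n\big)
&=-\eta''(w_n)\big(|\nabla w_n|^2+R_n\cdot\nabla w_n\big)\\
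&\le\tfrac14\eta''(w_n)|R_n|^2 .
\end{align*}
By dominated convergence, the resulting inequality holds for $w,R$ in the sense
of distributions. Its right-hand side is then at most $\delta L^2|v|^2$. Since
$R=0$ where $w=0$, letting $\delta\to0$ gives
\begin{equation}\label{eq:kato}
\p_tw_+\le\Delta w_++\Div\big(\mathbf 1_{\{w>0\}}R\big).
\end{equation}
Put $\psi:=\jb v^k\rme^{-\lambda(t)\jb v}$ with $\lambda(t):=\e\rme^{Lt}$ and
$\e>0$. We have
$$
\p_t\log\psi=-L\lambda\jb v,\qquad |\nabla\log\psi|\le k\jb v^{-1}+\lambda,\qquad
\Delta\log\psi\le kN,
$$
and therefore
$$
\p_t\psi+\Delta\psi+L|v||\nabla\psi|\le K_\e\psi,\qquad
K_\e:=k(N+L)+(k+\e\rme^{LT})^2 .
$$
As $\psi$ and its derivatives decay exponentially, while $w$ and $R$ grow at most
polynomially, we may test \eqref{eq:kato} with $\psi$. Gronwall's lemma yields
$\int w_+\psi(t)\,\rmd v\le\rme^{K_\e t}\int w_+\psi(0)\,\rmd v$, and we let
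$\e\to0$ by monotone convergence.
\end{proof}

\subsection{Construction of the Solution}

Define a time $T_0$, depending only on $N$, and a weight $W$ by
$$
A:=\int_{\R^N}(1+|\xi|)\,|\nabla G_1(\xi)|\,\rme^{|\xi|^2/8}\,\rmd\xi,\qquad
T_0:=\frac1{24A},\qquad W(t,v):=\exp\Big(\frac{t|v|^2}{16T_0^2}\Big).
$$

\begin{lemma}[Gaussian Weight]\label{l:weight}
For $0\le t\le T_0$ and $v\in\R^N$,
$$
\int_0^t\!\!\int_{\R^N}|\nabla G_{t-s}(v-v')|\,|v'|\,W(s,v')\,\rmd v'\,\rmd s
\le\frac12W(t,v).
$$
\end{lemma}

\begin{proof}
Substitute $\tau=t-s$ and $v'=v+\sqrt\tau\,\xi$. From
$2s\sqrt\tau\,v\cdot\xi\le\frac\tau2|v|^2+2s^2|\xi|^2$ and
$2s^2+s\tau\le2T_0^2$ we get
$s|v'|^2\le(t-\frac\tau2)|v|^2+2T_0^2|\xi|^2$, that is,
$$
W(s,v')\le W(t,v)\,\rme^{-\tau|v|^2/(32T_0^2)}\,\rme^{|\xi|^2/8}.
$$
Moreover $|\nabla G_\tau(v-v')|\,|v'|\,\rmd v'\le
(\tau^{-1/2}|v|+|\xi|)\,|\nabla G_1(\xi)|\,\rmd\xi$. The integral is thus at most
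$W(t,v)$ times
\[
A\int_0^{T_0}\Big(\frac{|v|}{\sqrt\tau}\,\rme^{-\tau|v|^2/(32T_0^2)}+1\Big)\rmd\tau
\le A\big(\sqrt{32\pi}+1\big)T_0\le\frac12 .\qedhere
\]
\end{proof}

\begin{theorem}[Well-posedness]\label{t:wp}
For every measurable $f_0$ with $0\le f_0\le1$, equation \eqref{eq:fd} has a
global solution $f$ with $f(0)=f_0$, and it is unique on each interval $[0,T]$.
It satisfies $0\le f\le1$, and $\|f(t)\|_1=\|f_0\|_1$ if $f_0\in L^1$. For two
such solutions and $k,t\ge0$,
\begin{equation}\label{eq:contr}
\|(f(t)-g(t))_+\|_{L^1_k}\le\rme^{k(k+N+1)t}\,\|(f_0-g_0)_+\|_{L^1_k}.
\end{equation}
\end{theorem}

For $k=0$, \eqref{eq:contr} contains the comparison principle and the
$L^1$-contraction. For $g=0$, it is the propagation of moments.

\begin{proof}
The function $\phi(r):=\max\{r(1-r),0\}$ is bounded and $1$-Lipschitz on $\R$,
and vanishes at $0$ and $1$. On the Banach space of functions $g$ on
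$(0,T_0)\times\R^N$ with finite norm $\|g/W\|_\infty$, consider
$$
\calT[g](t):=G_t*f_0+\int_0^t\nabla G_{t-s}*\big(v\,\phi(g(s))\big)\,\rmd s,
$$
a scalar product being understood in the convolution. By Lemma~\ref{l:weight},
$$
\big|\calT[g]-\calT[h]\big|\le\tfrac12\,\|(g-h)/W\|_\infty\,W .
$$
Since $\calT[0]$ is bounded, $\calT$ is a contraction of the whole space. Let $f$
be its fixed point. As $\phi$ is bounded, the integral term is continuous in
$(t,v)$ and at most $C\sqrt t\,\jb v$ in absolute value. Hence $|f|\le C\jb v$,
$f\in\calC([0,T_0];L^1_{\rm loc})$, $f(0)=f_0$, and
$\p_tf=\Delta f+\Div(v\phi(f))$ in the sense of distributions.

Because $\phi(f)\le\min\{|f|,|f-1|\}$, Lemma~\ref{l:kato} applies to $w=-f$ and
to $w=f-1$, and gives $0\le f\le1$. Thus $f$ solves \eqref{eq:fd} on $[0,T_0]$.
Repeating the construction from the times $T_0,2T_0,\dots$ produces a global
solution.

If $f$ and $g$ are any two solutions, Lemma~\ref{l:kato} applies to $w=f-g$ with
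$R=v(1-f-g)w$ and $L=\|1-f-g\|_\infty$. This proves uniqueness. It also proves
\eqref{eq:contr}, since $L\le1$ when $0\le f,g\le1$. Finally, if $f_0\in L^1$,
then $\|f(t)\|_1\le\|f_0\|_1$ by \eqref{eq:contr}, and testing \eqref{eq:fd} with
$\zeta_n$ gives
\[
\Big|\int_{\R^N}\zeta_n\,(f(t)-f_0)\,\rmd v\Big|
\le C\int_0^t\!\!\int_{|v|\ge n}f\,\rmd v\,\rmd s\longrightarrow0
\quad\text{as }n\to\infty.\qedhere
\]
\end{proof}

\subsection{Weighted Estimates on the Gradient}

It remains to show that, under the moment assumption of \cite{CLR}, this solution
has the regularity asserted there. Fix $m\ge1$ and $p>N$ with $p\ge2$. Let
$Y:=L^1_1\cap L^p_m$, with the larger of the two norms, and
$$
\|f\|_{X_T}:=\sup_{0<t<T}\max\Big\{\|f(t)\|_\infty,\ \|f(t)\|_Y,\
(\rme^{2t}-1)^{1/2}\|\nabla f(t)\|_Y\Big\}.
$$
We denote by $\calC_0$ the space of continuous functions vanishing at infinity.

\begin{theorem}[Global Existence]\label{t:main}
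Let $f_0\in L^1_{mp}(\R^N)$ with $0\le f_0\le1$. Then \eqref{eq:fd} has a unique
global solution with $f(0)=f_0$. It satisfies $0\le f\le1$,
$\|f(t)\|_1=\|f_0\|_1$ for $t\ge0$, and $\|f\|_{X_T}<\infty$ for all $T>0$.
Moreover,
$$
f\in\calC([0,\infty);Y)\cap\calC((0,\infty);\calC_0),\qquad
\nabla f\in\calC((0,\infty);Y),
$$
and $f\in\calC([0,\infty);\calC_0)$ if $f_0\in\calC_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:wp}, only the bound in $X_T$ and the continuity have to be
checked. The classical change of variables
$$
f(t,v)=\rme^{Nt}u(\tau,x),\qquad x=\rme^tv,\qquad 2\tau=\rme^{2t}-1,
$$
turns \eqref{eq:fd} into $\p_\tau u=\Delta u-c(\tau)\Div(xu^2)$, with
$c(\tau):=(1+2\tau)^{N/2-1}$. By uniqueness of polynomially bounded solutions of
the heat equation,
\begin{equation}\label{eq:duh}
u(\tau)=G_\tau*f_0-\int_0^\tau c(s)\,\nabla G_{\tau-s}*\big(xu^2(s)\big)\,\rmd s .
\end{equation}
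We work on a bounded interval $0<\tau\le S$, and constants may depend on $S$ and
$f_0$. Since $0\le u\le1$ and $u$ is bounded in $L^1_{mp}$ by \eqref{eq:contr},
\begin{equation}\label{eq:known}
\|u(\tau)\|_Y+\|xu(\tau)\|_p\le C .
\end{equation}

For $0<|h|\le1$ put $u_h:=u(\cdot+h)$ and $D_hu:=(u_h-u)/|h|$. These translations
are uniformly bounded on $Y$, and
$$
D_h(xu^2)=\frac h{|h|}\,u_h^2+x(u+u_h)\,D_hu .
$$
For fixed $h$, the function $y(\tau):=\sqrt\tau\,\|D_hu(\tau)\|_Y$ is bounded.
Let $\theta:=\frac12+\frac N{2p}<1$ and choose $1<r<1/\theta$. We apply $D_h$ to
\eqref{eq:duh} and use Proposition~\ref{p:heat} with \eqref{eq:known}, and then
H\"older's inequality:
$$
y(\tau)\le C+C\sqrt\tau\int_0^\tau\frac{y(s)\,\rmd s}{(\tau-s)^\theta\sqrt s}
\le C+C\tau^{\frac1r-\theta}\Big(\int_0^\tau y(s)^{r'}\rmd s\Big)^{1/r'} .
$$
Gronwall's lemma for $y^{r'}$ gives $y\le C$, uniformly in $h$. Hence
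$u(\tau)\in W^{1,p}\subset\calC_0$, and
$\sqrt\tau\,\|\nabla u(\tau)\|_Y\le C$ by Fatou's lemma. This proves
$\|f\|_{X_T}<\infty$.

For the continuity, we differentiate \eqref{eq:duh}:
\begin{equation}\label{eq:duh2}
\nabla u(\tau)=\nabla G_\tau*f_0-\int_0^\tau c(s)\,\nabla G_{\tau-s}*
\big(Nu^2+2u\,x\cdot\nabla u\big)(s)\,\rmd s .
\end{equation}
By Proposition~\ref{p:heat}, the integrand of \eqref{eq:duh} is
$O((\tau-s)^{-\theta})$ in $Y\cap L^\infty$, that of \eqref{eq:duh2} is
$O((\tau-s)^{-\theta}s^{-1/2})$ in $Y$, and both are continuous in $\tau>s$ for
these norms. The singularities being integrable, $u$ and $\nabla u$ are
continuous for $\tau>0$ in $Y\cap L^\infty$ and $Y$ respectively. As $\tau\to0$,
the integral in \eqref{eq:duh} is $O(\tau^{1-\theta})$ in $Y\cap L^\infty$, while
$G_\tau*f_0\to f_0$ in $Y$, and uniformly if $f_0\in\calC_0$. These properties
pass to $f$ because dilations act strongly continuously on $Y$ and on $\calC_0$.
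\end{proof}

\begin{remark}
As written in \cite{CLR}, the space $X_T$ also asks for continuity in $L^\infty$
at $t=0$. Since $f(t)\in\calC_0$ for $t>0$, this forces $f_0\in\calC_0$. So
Theorem~\ref{t:main} gives this continuity whenever it is true. For other data
the statement in \cite{CLR} has to be read without it.
\end{remark}

\section{Asymptotic Behaviour}

From now on $M:=\|f_0\|_1$ is finite and positive, the case $M=0$ being trivial.
We shall use an unknown for which the equilibria are constants and the reference
measure is Gaussian. Let $\gamma(v):=\rme^{-|v|^2/2}$. For a bounded non-negative
$z\in H^1_{\rm loc}(\R^N)$ with mean $\bar z:=\int z\gamma\big/\int\gamma>0$, the
Gaussian Poincar\'e and logarithmic Sobolev inequalities \cite{BGL,G} read
\begin{equation}\label{eq:gauss}
\int(z-\bar z)^2\gamma\,\rmd v\le\int|\nabla z|^2\gamma\,\rmd v,\qquad
\int z\log\frac z{\bar z}\;\gamma\,\rmd v\le\frac12\int\frac{|\nabla z|^2}z\,\gamma\,\rmd v .
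\end{equation}
Here and below the integrals are over $\R^N$, and $|\nabla z|^2/z:=0$ where $z=0$.

\subsection{A Family of Entropy Functionals}

Suppose that $0\le f_0\le F^\beta$. Then $0\le f(t)\le F^\beta$ by
\eqref{eq:contr}, so that
$$
1-f\ge\kappa:=\frac\beta{1+\beta},\qquad
z:=\frac f{(1-f)\gamma}\in\Big[0,\frac1\beta\Big].
$$
The equation becomes $\p_tf=\Div J$ with
$$
J:=\nabla f+vf(1-f)=(1-f)^2\gamma\,\nabla z .
$$
As for other fermionic models (see \cite{NS}), every non-decreasing function
$\chi$ of $z$ gives rise to an entropy,
$$
H_\chi(f):=\int\!\!\int_0^{f(v)}\chi\Big(\frac r{(1-r)\gamma(v)}\Big)\,\rmd r\,\rmd v .
$$

\begin{lemma}[Dissipation]\label{l:diss}
Let $0\le f_0\le F^\beta$ and let $\chi\in\calC^1([0,\infty))$ be non-decreasing.
Then, for $t>0$,
$$
H_\chi(f_0)-H_\chi(f(t))=\int_0^t\!\!\int(1-f)^2\chi'(z)\,|\nabla z|^2\gamma\,\rmd v\,\rmd s .
$$
\end{lemma}

\begin{proof}
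All moments of $f_0$ are finite. By Theorem~\ref{t:main}, $\nabla f$ and $J$ are
bounded in $L^1\cap L^2$ on $[t_0,t]$ for $t_0>0$. On this interval we may thus
test $\p_tf=\Div J$ with $\zeta_n\chi(z)$. The chain rule in time is justified by
mollifying $f$ in $v$, which preserves $0\le f\le1-\kappa$. We obtain the identity
on $[t_0,t]$, with a factor $\zeta_n$ in each integral and the additional term
$\iint\chi(z)J\cdot\nabla\zeta_n=O(1/n)$. As $\chi$ is bounded on $[0,1/\beta]$,
we can let $n\to\infty$ and then $t_0\to0$, by dominated convergence on the left
and monotone convergence on the right.
\end{proof}

\subsection{Convergence to Equilibrium}

\begin{theorem}[Convergence]\label{t:conv}
If $f_0\in L^1(\R^N)$ and $0\le f_0\le1$, then $\|f(t)-F_M\|_1\to0$ as
$t\to\infty$.
\end{theorem}

\begin{proof}
Assume first that $f_0\le F^\beta$. We compare $f=z\gamma/(1+z\gamma)$ with the
Fermi-Dirac distribution $\bar F:=\bar z\gamma/(1+\bar z\gamma)$, which depends on
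time. Clearly $|f-\bar F|\le|z-\bar z|\gamma$, and \eqref{eq:ordered} gives
$\|\bar F-F_M\|_1=|\int(\bar F-f)\,\rmd v|\le\|f-\bar F\|_1$. By the
Cauchy-Schwarz and Poincar\'e inequalities,
$$
\|f(t)-F_M\|_1^2\le4\Big(\int|z-\bar z|\gamma\,\rmd v\Big)^2
\le4\|\gamma\|_1\int|\nabla z|^2\gamma\,\rmd v .
$$
The left-hand side is non-increasing in time by \eqref{eq:contr}. We integrate in
time and use Lemma~\ref{l:diss} with $\chi(z)=z$, for which
$0\le H_\chi(f)\le M/\beta$. This gives
$$
t\,\|f(t)-F_M\|_1^2\le\frac{4\|\gamma\|_1M}{\beta\kappa^2},
$$
and the claim follows in this case.

In general, let $g$ be the solution starting from $\min\{f_0,F^\beta\}$, and let
$M'$ be its mass. By \eqref{eq:contr} and \eqref{eq:ordered},
$$
\|f(t)-F_M\|_1\le\|g(t)-F_{M'}\|_1+2(M-M').
$$
Let $t\to\infty$ and then $\beta\to0$, so that $F^\beta\uparrow1$ and $M'\to M$.
\end{proof}

\subsection{Rate of Convergence}

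The choice $\chi=\log$ gives the physical entropy and an exponential rate.

\begin{theorem}[Exponential Decay]\label{t:rate}
Let $0\le f_0\le F^\beta$ and $\kappa=\beta/(1+\beta)$. Then, for $t\ge0$,
$$
\frac1{2M}\|f(t)-F_M\|_1^2\le H(f(t))-H(F_M)
\le\big(H(f_0)-H(F_M)\big)\,\rme^{-2\kappa^2t}.
$$
\end{theorem}

\begin{proof}
The entropies are finite because $|\sigma(r)|\le C\sqrt r$. Take
$\chi(z)=\log(\e+z)$ in Lemma~\ref{l:diss} and let $\e\to0$. By monotone
convergence, $H(f(t))$ is absolutely continuous and
\begin{equation}\label{eq:H}
\frac{\rmd}{\rmd t}H(f)=-\int(1-f)^2\frac{|\nabla z|^2}z\gamma\,\rmd v
\le-2\kappa^2\int z\log\frac z{\bar z}\;\gamma\,\rmd v,
\end{equation}
where we used \eqref{eq:gauss}. Let
$d(a,b):=\int_b^a(\sigma'(r)-\sigma'(b))\,\rmd r\ge0$. For any Fermi-Dirac
distribution $F$, the function $\sigma'(F)+|v|^2/2$ is constant. As $f$ and $F_M$
have the same mass, it follows that
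\begin{equation}\label{eq:breg}
H(f)-H(F_M)=\int d(f,F)\,\rmd v-\int d(F_M,F)\,\rmd v .
\end{equation}
For $F=\bar F$, the substitution $r=y\gamma/(1+y\gamma)$ gives a pointwise form
of the comparison in \cite{Bo}:
$$
d(f,\bar F)=\int_{\bar z}^z\log\frac y{\bar z}\;\frac{\gamma\,\rmd y}{(1+y\gamma)^2}
\le\Big(z\log\frac z{\bar z}-z+\bar z\Big)\gamma .
$$
Hence $H(f)-H(F_M)\le\int z\log(z/\bar z)\,\gamma\,\rmd v$, and the upper bound
follows from \eqref{eq:H} and Gronwall's lemma.

The lower bound is the usual Csisz\'ar-Kullback argument. Take $F=F_M$ in
\eqref{eq:breg}. Taylor's formula with $\sigma''(r)\ge1/r$ and the Cauchy-Schwarz
inequality give
\[
H(f)-H(F_M)\ge\int_0^1(1-a)\int\frac{(f-F_M)^2}{(1-a)F_M+af}\,\rmd v\,\rmd a
\ge\frac{\|f-F_M\|_1^2}{2M}.\qedhere
\]
\end{proof}

\begin{remark}
This is the statement of \cite[Theorem 3.5]{CLR}, whose rate is a constant
depending on the majorant $F^\beta$. The proof given there, through the
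generalized logarithmic Sobolev inequality, yields the better value $\kappa$ in
place of $\kappa^2$.
\end{remark}

\appendix
\section{Weighted Bounds for the Heat Kernel}

We record the consequences of Young's inequality that were used for
Theorem~\ref{t:main}. They are heat kernel versions of bounds in
\cite[Appendix]{CLR}.

\begin{proposition}\label{p:heat}
Let $m\ge1$, $p\ge2$, $Y=L^1_1\cap L^p_m$ and $\theta=\frac12+\frac N{2p}$. For
$0<\tau\le S$,
\begin{gather*}
\|\nabla G_\tau*g\|_Y\le C\tau^{-1/2}\|g\|_Y,\qquad
\|\nabla G_\tau*b\|_\infty\le C\tau^{-\theta}\|b\|_p,\\
\|\nabla G_\tau*(bg)\|_Y\le C\tau^{-\theta}\|b\|_p\|g\|_Y,
\end{gather*}
with $C=C(N,m,p,S)$. The three convolutions are continuous in $\tau>0$ for the
norms in which they are estimated.
\end{proposition}

\begin{proof}
Since $\jb x\le\sqrt2\,\jb{x-x'}\jb{x'}$, the inequalities of Young and H\"older
give, for any kernel $K$,
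\begin{align*}
\|K*g\|_Y&\le C\|K\|_{L^1_m}\|g\|_Y, &
\|K*(bg)\|_{L^1_1}&\le C\|K\|_{L^1_m}\|b\|_p\|g\|_{L^{p'}_1},\\
\|K*b\|_\infty&\le\|K\|_{p'}\|b\|_p, &
\|K*(bg)\|_{L^p_m}&\le C\|K\|_{L^{p'}_m}\|b\|_p\|g\|_{L^p_m}.
\end{align*}
The last one uses $L^{p'}*L^{p/2}\subset L^p$. As $1\le p'\le p$, interpolation
gives $\|g\|_{L^{p'}_1}\le\|g\|_Y$. Finally, for $q\in\{1,p'\}$ the map
$\tau\mapsto\nabla G_\tau$ is continuous from $(0,S]$ to $L^q_m$, and by scaling
$\|\nabla G_\tau\|_{L^q_m}\le C\tau^{-\frac12-\frac N2(1-\frac1q)}$.
\end{proof}

\noindent{\small Theorem numbers for \cite{CLR} are those used in \cite{AL}. In
the arXiv version of \cite{CLR}, the Global Existence theorem is Theorem 2.9.}

\end{document}
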